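\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rot}{rot}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ap}{\mathbf{a}^{+}}
\newcommand{\am}{\mathbf{a}^{-}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}

\title{Tetrahedral transfer matrices and Macdonald polynomials at $t=-q$}
\author{Claude}
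\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the triangular transfer matrices $X_j^{(N)}(z)$ built from the tetrahedral $q$-oscillator $L$-operator commute at different values of $z$. This was conjectured by Iwao, Motegi and Ohkawa, who also posed the problem of explaining it in terms of quantum algebras. We solve that problem as well. The transfer matrices come from the generators of an algebra of spherical functions on quantum matrices, and these spherical functions are Macdonald polynomials at $t=-q$. As a consequence, we evaluate a family of three-dimensional partition functions at generic $q$ in terms of the nabla operator. The commutativity is proved by recoloring strands, and it holds on every wiring diagram.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview}

The \emph{tetrahedron equation} is the three-dimensional counterpart of the Yang--Baxter equation. One of its basic solutions is the $L$-operator of Bazhanov and Sergeev~\cite{BS06}, a six-vertex model whose weights are $q$-oscillators. A planar layer of such vertices is an operator on a tensor product of Fock spaces, and a stack of layers gives a three-dimensional partition function.

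At $q=0$, triangular layers have two notable applications. Kuniba, Maruyama and Okado~\cite{KMO16} showed that the operators $X_0^{(N)}(z),\dots,X_N^{(N)}(z)$ attached to a triangle satisfy the Zamolodchikov--Faddeev relations. These operators compute the steady state of the multispecies totally asymmetric exclusion process. Iwao, Motegi and Ohkawa showed that vacuum expectation values of their ordered products are Schur polynomials, up to monomial factors (see \cite[Section 2]{IMO26}).

For generic $q$, commuting families are known on other domains. The closest result is \cite[Proposition 4.5]{KMO16}, which treats a rectangle with two free sides and two fixed sides. Inoue, Kuniba, Terashima and Yagi~\cite{IKTY25} treat admissible diagrams on a torus. Both proofs use the tetrahedron equation.

For the triangle, Iwao, Motegi and Ohkawa checked small cases and conjectured the following statement for $\bc=(1^j,0^{N-j})$. Here $\bc$ records the fixed boundary condition, and $X^{(N)}_j=X_{(1^j,0^{N-j})}$. The operators are defined in Section~\ref{subsec: model}.

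\begin{thm}[{\cite[Conjecture 3.1]{IMO26}}]\label{thm: main}
For every $N\geq 1$ and every $\bc\in\{0,1\}^N$, we have
\[
X_{\bc}(z)\,X_{\bc}(w)=X_{\bc}(w)\,X_{\bc}(z).
\]
\end{thm}

\subsection{Connection to Macdonald Polynomials}

We expect that the tetrahedron argument of \cite{KMO16} can be adapted to the triangle. It would not, however, say which commutative algebra one has met. This is the problem that accompanies the conjecture.

\begin{question}[\cite{IMO26}]\label{question}
What is the quantum-algebraic reason for the commutativity of the operators $X_j^{(N)}(z)$?
\end{question}

Let $\cO$ be the algebra of $N\times N$ quantum matrices over $\K=\mathbb{Q}(q)$, and let $[I|J]$ denote its quantum minors. We consider the sums of \emph{all} minors of a given size:
\[
S_k=\sum_{|I|=|J|=k}[I|J],\qquad S(z)=\sum_{k=0}^N S_kz^k .
\]
The quantum group $U_q(\mathfrak{gl}_N)$ acts on the rows and on the columns of $\cO$. The elements
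\begin{equation}\label{eq: B}
B_j=E_j-q^{-2}F_jK_j+\frac{K_j-1}{1-q}\qquad(1\le j<N)
\end{equation}
generate a coideal subalgebra. Let $\cH\subset\cO$ be the space of elements killed by every $B_j$ in both actions. Let $\res:\cO\to\K[x_1,\dots,x_N]$ be the restriction to diagonal matrices. Our answer to Question~\ref{question} is the following.

\begin{thm}\label{thm: spherical}
Let $u_1,\dots,u_N$ be indeterminates.
\begin{enumerate}
\item There is a representation $\pi_{\bu}$ of $\cO$ with $\pi_{\bu}(S(z))=\sum_{\bc\in\{0,1\}^N}\bu^{\bc}X_{\bc}(z)$.
\item The space $\cH$ is an algebra, and $\res$ maps it isomorphically onto the algebra of symmetric polynomials, sending $S_k$ to $e_k$. In particular, $\cH=\K[S_1,\dots,S_N]$ is commutative.
\item Each Peter--Weyl component $\cO_\lambda$ meets $\cH$ in a line. This line has a generator $\phi_\lambda$ such that $\res\phi_\lambda$ is the Macdonald polynomial $P_\lambda(x;q,-q)$.
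\end{enumerate}
\end{thm}

Theorem~\ref{thm: spherical} belongs to the theory of quantum zonal spherical functions of Noumi~\cite{Nou96} and Letzter~\cite{Let04}. Noumi's quantum analogues of $GL_N/SO_N$ and $GL_{2N}/Sp_{2N}$ give the parameters $(q^4,q^2)$ and $(q^2,q^4)$. The constant term in \eqref{eq: B} leads to the different pair $(q,-q)$. The commutativity of the $S_k$ should also be compared with the known commutativity of the sums of \emph{principal} quantum minors (see~\cite{DL03}).

This description lets us compute partition functions at generic $q$. For $\mu\in\N^N$, put
\[
n(\mu)=\sum_j(j-1)\mu_j,\qquad n'(\mu)=\sum_j\binom{\mu_j}{2},\qquad \tau_\mu=q^{n'(\mu)}(-q)^{-n(\mu)} .
\]
Let $\mathsf N$ be the operator on symmetric polynomials in $z=(z_1,\dots,z_m)$ defined by
\[
\mathsf N\,P_{\lambda'}(z;-q,q)=\tau_\lambda\,P_{\lambda'}(z;-q,q).
\]
Up to the usual plethystic change of normalization, $\mathsf N$ is a specialization of the inverse of the nabla operator~\cite{BGHT99}.

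\begin{thm}\label{thm: vacuum}
For every $\mu\in\N^N$, we have
\begin{equation}\label{eq: vacuum}
\sum_{\bc_1+\dots+\bc_m=\mu}\langle\Omega|X_{\bc_1}(z_1)\cdots X_{\bc_m}(z_m)|\Omega\rangle=\tau_\mu^{-1}\,\mathsf N\big(e_{\mu_1}(z)\cdots e_{\mu_N}(z)\big).
\end{equation}
If $\mu$ is a partition, then at $q=0$ both sides equal the Schur polynomial $s_{\mu'}(z)$.
\end{thm}

\subsection{Main Results: Recoloring Strands and a Cauchy Identity}

We prove Theorem~\ref{thm: main} in a stronger form (Proposition~\ref{prop: recolor}). It holds on any wiring diagram, with any $2\times2$ quantum matrices at the vertices, and with the values on any set of edges prescribed. We superimpose a black and a red configuration and decompose their difference into strands. Summing over the two colorings of each strand writes the product of two transfer matrices as an explicit polynomial in $z+w$ and $zw$.

Arguments of this kind are well established. They were used for Schur function identities by Fulmek and Kleber~\cite{FK01}, for products of minors by Rhoades and Skandera~\cite{RS05}, for quantum minors by Danilov and Karzanov~\cite{DK17}, and for commuting dimer Hamiltonians on a torus by Goncharov and Kenyon~\cite{GK13}. The point here is that a strand returning to a free side has one end of each color.

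Theorems~\ref{thm: spherical} and~\ref{thm: vacuum} are proved in Section~\ref{sec: spherical}, independently of the recoloring. The key step is that an ordered product of $q$-exponentials of all the matrix entries lies in $\cH$, degree by degree. Its squared norm is Macdonald's Cauchy kernel at $t=-q$.

\section{Preliminaries}

\subsection{Symmetric functions}
We follow the notation of \cite{Mac95}. Thus $\lambda'$ is the conjugate of $\lambda$, and $\le$ is the dominance order. We write $(x;q)_a=\prod_{i=0}^{a-1}(1-xq^i)$ and $[a]=(q^a-q^{-a})/(q-q^{-1})$.

The Macdonald polynomials satisfy $P_\lambda=m_\lambda+\sum_{\mu<\lambda}c_{\lambda\mu}m_\mu$ and the Cauchy identities \cite[VI.4, VI.5]{Mac95}
\begin{align}
\prod_{i,j}\frac{(tx_iy_j;q)_\infty}{(x_iy_j;q)_\infty}&=\sum_\lambda b_\lambda(q,t)\,P_\lambda(x;q,t)P_\lambda(y;q,t),\label{eq: Cauchy}\\
\prod_{i,j}(1+x_iz_j)&=\sum_\lambda P_\lambda(x;q,t)P_{\lambda'}(z;t,q).\label{eq: dual Cauchy}
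\end{align}
The denominators of the $c_{\lambda\mu}$, and the numerator and denominator of $b_\lambda$, are products of factors $1-q^at^b$ with $a,b\ge0$ and $a+b>0$ \cite[VI.6, VI.7]{Mac95}. Hence we may set $t=-q$, and $b_\lambda(q,-q)\neq0$. Setting also $q=0$ gives the Schur polynomials.

\subsection{Quantum matrices}\label{subsec: quantum matrices}
The algebra $\cO$ is generated over $\K$ by $t_{ij}$ for $1\le i,j\le N$. For $i<k$ and $j<l$, the relations are
\begin{equation}\label{eq: relations}
\begin{gathered}
t_{il}t_{ij}=q\,t_{ij}t_{il},\qquad t_{kj}t_{ij}=q\,t_{ij}t_{kj},\qquad t_{il}t_{kj}=t_{kj}t_{il},\\
t_{kl}t_{ij}-t_{ij}t_{kl}=(q-q^{-1})\,t_{il}t_{kj},
\end{gathered}
\end{equation}
where the first two hold in every row and every column. The quantum minors are
\[
[I|J]=\sum_{\sigma\in\mathfrak S_k}(-q^{-1})^{\ell(\sigma)}t_{i_1j_{\sigma(1)}}\cdots t_{i_kj_{\sigma(k)}},
\]
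where $I=\{i_1<\dots<i_k\}$ and $J=\{j_1<\dots<j_k\}$. The map $\res$ is the algebra homomorphism $t_{ij}\mapsto\delta_{ij}x_i$. We use the following standard facts \cite{PW91,NYM93,Zha03}.

\begin{enumerate}
\item[(Q1)] For $A=(a_{ij})\in\N^{N\times N}$, let $t^A$ be the product of the $t_{ij}^{a_{ij}}$ in any order that refines the componentwise order on positions. The choice does not matter, since generators in incomparable positions commute. The $t^A$ form a basis of $\cO$. The transposition $\iota:t_{ij}\mapsto t_{ji}$ is an automorphism, with $\iota(t^A)=t^{A^T}$ and $\iota[I|J]=[J|I]$.

\item[(Q2)] The coproduct $t_{ij}\mapsto\sum_kt_{ik}\otimes t_{kj}$ is an algebra homomorphism. It sends $[I|J]$ to $\sum_L[I|L]\otimes[L|J]$.

\item[(Q3)] The group $U_q(\mathfrak{gl}_N)$ acts on the columns. The element $K_j$ multiplies a vector of column weight $\mu$ by $q^{\mu_j-\mu_{j+1}}$. Moreover, $E_jt_{il}=\delta_{l,j+1}t_{ij}$ and $F_jt_{il}=\delta_{lj}t_{i,j+1}$, and
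\[
E_j(fg)=E_j(f)K_j(g)+fE_j(g),\qquad F_j(fg)=F_j(f)g+K_j^{-1}(f)F_j(g).
\]
On a minor, $E_j$ replaces the column $j+1$ by $j$, and $F_j$ replaces $j$ by $j+1$. The result is $0$ if the old column is absent or the new one is already present. The row action is $Y'=\iota Y\iota$, and it commutes with the column action.

\item[(Q4)] We have $\cO=\bigoplus_\lambda\cO_\lambda$ with $\cO_\lambda\cong V_\lambda\boxtimes V_\lambda$. Here $\lambda$ runs over partitions with at most $N$ parts, and $V_\lambda$ is irreducible of highest weight $\lambda$. The rows act on the first factor and the columns on the second.
\end{enumerate}

Within one row, (Q3) gives
\begin{equation}\label{eq: one row}
E_j(t_{ij}^at_{i,j+1}^b)=[b]\,t_{ij}^{a+1}t_{i,j+1}^{b-1},\qquad F_j(t_{ij}^at_{i,j+1}^b)=[a]\,t_{ij}^{a-1}t_{i,j+1}^{b+1}.
\end{equation}

Put $\tilde F_j=q^{-1}F_jK_j$. Then $E_j$, $\tilde F_j$ and $K_j-1$ all obey the same Leibniz rule, and hence so does $B_j$:
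\begin{equation}\label{eq: Leibniz}
Y(fg)=Y(f)K_j(g)+f\,Y(g)\qquad\text{for }Y\in\{E_j,\ \tilde F_j,\ K_j-1,\ B_j\}.
\end{equation}

We call a bilinear pairing of two modules \emph{contravariant} if distinct weight spaces are orthogonal and $E_j$ and $\tilde F_j$ are adjoint to each other. A contravariant pairing of irreducible modules is determined by its value on the highest weight vectors. It therefore vanishes on $V_\lambda\times V_\mu$ for $\lambda\ne\mu$. On $V_\lambda\times V_\lambda$ it is unique up to a scalar, and it is symmetric and nondegenerate unless it is zero. The same holds for two commuting actions.

\subsection{The triangular vertex model}\label{subsec: model}
The Fock space has basis $|0\rangle,|1\rangle,\dots$, and the $q$-oscillators act by
\[
\ap|m\rangle=|m+1\rangle,\qquad \am|m\rangle=(1-q^{2m})|m-1\rangle,\qquad \kk|m\rangle=q^m|m\rangle .
\]

Number the rows of a square grid from the top and the columns from the left. For $1\le\ell\le N$, draw a line that enters from the west along row $N+1-\ell$, turns north in column $\ell$, and exits at the top. The edge containing this turn is the $\ell$-th \emph{corner edge}. The lines cross at the vertices $(k,\ell)$ with $k+\ell\le N$. Each vertex carries its own Fock space, and $|\Omega\rangle$ is the tensor product of the vectors $|0\rangle$.

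A \emph{configuration} $\sigma$ assigns $0$ or $1$ to every edge so that each vertex has as many occupied incoming edges as occupied outgoing edges. A vertex with no occupied edges, or with four, has weight $1$. The other weights are
\[
\text{west to north: }\ap,\qquad \text{west to east: }-q\kk,\qquad \text{south to north: }\kk,\qquad \text{south to east: }\am .
\]
Let $\wt(\sigma)$ be the product of the vertex weights, and let $|\sigma|$ be the number of occupied top edges. For $\bc\in\{0,1\}^N$, define
\[
X_{\bc}(z)=\sum_\sigma \wt(\sigma)\,z^{|\sigma|},
\]
where $\sigma$ runs over the configurations with value $c_\ell$ on the $\ell$-th corner edge for all $\ell$. The western and top boundaries are otherwise free.

\begin{example}\label{ex: N=2}
For $N=2$ there is a single vertex, and
\[
X_{00}=1+z\ap,\qquad X_{10}=z\kk,\qquad X_{01}=-qz\kk,\qquad X_{11}=z\am+z^2 .
\]
\end{example}

\section{Reformulation in terms of wiring diagrams}

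\subsection{Blocks and wiring diagrams}
A \emph{block} is a $2\times2$ matrix $U=(U_{\alpha\beta})$ over a $\K$-algebra whose entries satisfy \eqref{eq: relations}. Its determinant
\begin{equation}\label{eq: delta}
\delta=U_{11}U_{22}-q^{-1}U_{12}U_{21}=U_{22}U_{11}-q\,U_{12}U_{21}
\end{equation}
commutes with its entries.

\begin{definition}
Let $(i_1,\dots,i_r)$ be a word in $\{1,\dots,N-1\}$, not necessarily reduced. Draw $N$ upward tracks in a horizontal strip, and pinch the tracks $i_s$ and $i_s+1$ together into a vertex at height $s$. Attach a block to each vertex, so that entries of different blocks commute. We call the result a \emph{wiring diagram}.

Configurations are defined as before. At a vertex, label the left and right incoming edges by $1$ and $2$, and likewise the outgoing edges. The weight of the vertex is $1$ if no edge is occupied and $\delta$ if all four are. It is $U_{\alpha\beta}$ if only the incoming edge $\alpha$ and the outgoing edge $\beta$ are occupied.
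\end{definition}

\subsection{The reformulation}
The oscillators satisfy $\kk\mathbf a^{\pm}=q^{\pm1}\mathbf a^\pm\kk$, $\ap\am=1-\kk^2$ and $\am\ap=1-q^2\kk^2$. It follows that
\begin{equation}\label{eq: oscillator block}
U=\begin{pmatrix}\ap&-q\kk\\ \kk&\am\end{pmatrix}
\end{equation}
is a block with $\delta=1$.

Now view the triangle with northeast as the upward direction. The western and northern edges of a vertex become its left edges. The triangle becomes the wiring diagram of the word
\[
(N-1,\dots,2,1)\,(N-1,\dots,2)\cdots(N-1),
\]
whose $\ell$-th factor lists the vertices of column $\ell$. Every block is \eqref{eq: oscillator block}. The $\ell$-th corner edge lies on track $N$ just before the $\ell$-th factor, the $N$-th factor being empty.

\begin{rmk}
The $L$-operator is also written with $-q$ in place of $q$, or with the off-diagonal entries of \eqref{eq: oscillator block} multiplied by $\nu$ and $\nu^{-1}$. These variants are still blocks, so Section~\ref{sec: recolor} applies to them.
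\end{rmk}

The following representation is a form of Soibelman's representation for the longest permutation~\cite{Soi91}.

\begin{proposition}\label{prop: pi}
There is a representation $\pi_{\bu}$ of $\cO$ on the tensor product of the Fock spaces with the following property. The operator $\pi_{\bu}[I|J]$ is the sum of $\bu^{\bc(\sigma)}\wt(\sigma)$ over the configurations that enter in the rows $I$ and exit in the columns $J$. Here $\bc(\sigma)$ lists the values on the corner edges.
\end{proposition}

\begin{proof}
Place a block in rows and columns $i,i+1$ of the identity matrix. The resulting matrix satisfies \eqref{eq: relations}. Its minor $[I|J]$ is the vertex weight if $I$ and $J$ agree outside $\{i,i+1\}$, and is $0$ otherwise. The matrix $\operatorname{diag}(1,\dots,1,u_\ell)$ also satisfies \eqref{eq: relations}.

Multiply these matrices in the order of the word, inserting $\operatorname{diag}(1,\dots,1,u_\ell)$ at the $\ell$-th corner edge. By (Q2), the product satisfies \eqref{eq: relations}, and its minors are the stated sums.
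\end{proof}

Summing over $I$ and $J$ proves Theorem~\ref{thm: spherical}(1).

\section{Recoloring strands}\label{sec: recolor}

In this section we fix an arbitrary wiring diagram and adjoin $q^{1/2}$ to the scalars. For a function $d$ from the edges to $\{0,1,2\}$, put
\[
Z_d(z,w)=\sum_{\sigma+\sigma'=d}\wt(\sigma)\wt(\sigma')\,z^{|\sigma|}w^{|\sigma'|}.
\]
Our goal is to show that $Z_d$ is symmetric in $z$ and $w$. We may assume that the incoming and outgoing values of $d$ have the same sum at every vertex, since otherwise $Z_d=0$.

\subsection{Resolutions}
Call an edge \emph{empty}, \emph{single} or \emph{double} according to the value of $d$. Every vertex has $0$, $2$ or $4$ single edges. A pair $(\sigma,\sigma')$ with sum $d$ is determined by a coloring of the single edges: black if occupied by $\sigma$, and red if occupied by $\sigma'$. We orient black edges upward and red edges downward.

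\begin{definition}
A \emph{resolution} $D$ joins the single edges in pairs at each vertex, without crossings. A join of two incoming edges is a \emph{cap}, and a join of two outgoing edges is a \emph{cup}. To each vertex $v$ we assign a coefficient $c_v$ as follows, where $\bar\alpha=3-\alpha$.
\begin{enumerate}
\item If no edge is single, then $c_v$ is the square of the weight of $d/2$ at $v$.
\item If only the incoming edge $\alpha$ and the outgoing edge $\beta$ are single, then the other two edges are both empty or both double. We set $c_v=U_{\alpha\beta}$ or $c_v=\delta U_{\bar\alpha\bar\beta}$, respectively.
\item If only the incoming edges are single and the outgoing edge $\beta$ is double, then $c_v=q^{1/2}U_{1\beta}U_{2\beta}$.
\item If only the outgoing edges are single and the incoming edge $\alpha$ is double, then $c_v=q^{1/2}U_{\alpha1}U_{\alpha2}$.
\item If all four edges are single, there are two choices. Joining left to left and right to right gives $c_v=\delta$. A cap and a cup give $c_v=U_{12}U_{21}$.
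\end{enumerate}
We put $c(D)=\prod_vc_v$.
\end{definition}

A coloring is \emph{compatible} with a join if the orientations agree across it. Thus the color changes exactly at the caps and cups. A cap or cup is traversed clockwise if its left edge is black, and counterclockwise if its left edge is red. We write $\rot$ for the number of counterclockwise caps and cups minus the number of clockwise ones.

\begin{lem}\label{lem: local}
Fix a coloring of the single edges at a vertex $v$. It defines a pair of configurations at $v$ if and only if it is compatible with some resolution at $v$. In that case, the weight of $\sigma$ at $v$ times the weight of $\sigma'$ at $v$ equals $\sum c_v\,q^{\rot/2}$, summed over the compatible resolutions at $v$.
\end{lem}

\begin{proof}
We go through the five cases. Case (1) is immediate.

In case (2), the two single edges must have the same color. The product is $U_{\alpha\beta}$, or it is the product of $\delta$ and $U_{\bar\alpha\bar\beta}$ in some order. These two elements commute.

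In case (3), the two single edges must have different colors. If the left one is black, the product is $U_{1\beta}U_{2\beta}=q^{-1/2}c_v$. If it is red, the product is $U_{2\beta}U_{1\beta}=q^{1/2}c_v$. Case (4) is the same.

In case (5), there are six admissible colorings. The two monochromatic ones give $\delta$, and they are compatible only with the first resolution. In each of the other four, black enters at some $\alpha$ and exits at some $\beta$, and the product is $U_{\alpha\beta}U_{\bar\alpha\bar\beta}$.

If $\alpha\ne\beta$, the product is $U_{12}U_{21}$. Only the cap and cup are compatible, and $\rot=0$. If $\alpha=\beta$, both resolutions are compatible, and \eqref{eq: delta} gives
\[
U_{11}U_{22}=\delta+q^{-1}U_{12}U_{21},\qquad U_{22}U_{11}=\delta+q\,U_{12}U_{21}.
\]
The cap and cup have $\rot=-2$ and $\rot=2$, respectively, as required.
\end{proof}

\subsection{Summing over strands}
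A resolution turns the single edges into disjoint simple curves, which we call \emph{strands}. A strand is a \emph{loop} if it is closed, an \emph{arc} if both ends lie on the same side of the strip, and a \emph{through strand} otherwise.

\begin{lem}\label{lem: rotation}
An oriented loop has $\rot=\pm2$, an oriented arc has $\rot=\pm1$, and an oriented through strand has $\rot=0$.
\end{lem}

\begin{proof}
Smooth the strand so that it is vertical at its ends and horizontal only at its caps and cups. Its tangent then turns through the total angle $\pi\rot$. By the turning tangent theorem, the tangent of a simple closed curve turns through $\pm2\pi$. The sign is that of the turn at a highest or lowest point. This settles loops.

Close an arc by a semicircle outside the strip. The semicircle contains a highest or lowest point, so it contributes half of the total. Close a through strand by a path around the right of the diagram, with one cap above the strip and one cup below it. These two turns contribute all of the total.
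\end{proof}

Let $l(D)$, $a(D)$ and $h(D)$ count the loops, arcs and through strands of $D$. Let $p(D)$ be the number of double top edges plus the number of arcs with both ends at the top.

\begin{proposition}\label{prop: recolor}
For every wiring diagram and every $d$, we have
\[
Z_d(z,w)=\sum_D c(D)\,(q+q^{-1})^{l(D)}\,(q^{1/2}+q^{-1/2})^{a(D)}\,(zw)^{p(D)}\,(z+w)^{h(D)} .
\]
In particular, $Z_d(z,w)=Z_d(w,z)$.
\end{proposition}

\begin{proof}
Entries of different blocks commute, so $\wt(\sigma)\wt(\sigma')$ is the product of the local expressions in Lemma~\ref{lem: local}. Expanding it writes $Z_d$ as the sum of $c(D)q^{\rot/2}z^{|\sigma|}w^{|\sigma'|}$ over resolutions $D$ with a compatible coloring. For a fixed $D$, such a coloring is an independent choice of orientation for each strand. Reversing a strand swaps its colors and negates its value of $\rot$.

We sum over the two orientations of each strand, using Lemma~\ref{lem: rotation}. A loop contributes $q+q^{-1}$. An arc contributes $q^{1/2}+q^{-1/2}$. If its ends are at the top, then one is black and one is red in either orientation, which gives a further factor $zw$. A through strand contributes $z+w$. Finally, each double top edge contributes $zw$.
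\end{proof}

\begin{example}
For one vertex with four single edges, we obtain
\[
Z_d=\delta\,(z+w)^2+U_{12}U_{21}\,(q^{1/2}+q^{-1/2})^2\,zw .
\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Fix $\mathbf d\in\{0,1,2\}^N$. Sum Proposition~\ref{prop: recolor} over all $d$ that take the values $\mathbf d$ on the corner edges of the triangle. This gives
\begin{equation}\label{eq: exchange}
\sum_{\bc+\bc'=\mathbf d}X_{\bc}(z)X_{\bc'}(w)=\sum_{\bc+\bc'=\mathbf d}X_{\bc}(w)X_{\bc'}(z).
\end{equation}
For $\mathbf d=2\bc$, each side has a single term.
\end{proof}

The matrix entries of $X_{\bc}(z)$ are polynomials in $q$, so the theorem also holds at every complex value of $q$. Taking $\mathbf d=(2^j,1,0^{N-j-1})$ in \eqref{eq: exchange} shows that one more consequence of the Zamolodchikov--Faddeev relations survives at generic $q$.

\begin{corollary}
For $0\le j<N$, the operator $X^{(N)}_j(z)X^{(N)}_{j+1}(w)+X^{(N)}_{j+1}(z)X^{(N)}_{j}(w)$ is symmetric in $z$ and $w$.
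\end{corollary}

\section{Proof of Theorems~\ref{thm: spherical} and~\ref{thm: vacuum}}\label{sec: spherical}

\subsection{The algebra of invariants}
We call a vector \emph{invariant} if it is killed by every $B_j$. By \eqref{eq: Leibniz}, the invariants of the column action form a subalgebra of $\cO$. The same is true for the row action, and hence $\cH$ is a subalgebra.

\begin{lem}\label{lem: flat}
For every $I$, the sum $\sum_J[I|J]$ is invariant under the column action. Consequently, $S_k\in\cH$.
\end{lem}

\begin{proof}
If $J$ contains both or neither of $j$ and $j+1$, then $B_j[I|J]=0$. The other minors come in pairs $f,g$, where $f$ has the column $j$ and $g$ has $j+1$ in its place. By (Q3),
\[
B_jf=-f-q^{-1}g,\qquad B_jg=f+q^{-1}g .
\]
This proves the first claim. The second follows because $\iota(S_k)=S_k$.
\end{proof}

\begin{lem}\label{lem: mult one}
A nonzero invariant vector of $V_\lambda$ has a nonzero component of weight $\lambda$. Hence the invariants of $V_\lambda$ have dimension at most one.
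\end{lem}

\begin{proof}
Let $v$ be a nonzero invariant, and let $v'$ be a nonzero weight component of $v$ of maximal height. Let $\mu$ be its weight and $\alpha_j$ the $j$-th simple root. The component of $B_jv$ of weight $\mu+\alpha_j$ is $E_jv'$. So $E_jv'=0$ for all $j$, which forces $\mu=\lambda$.
\end{proof}

Write $S_{\lambda'}=S_{\lambda'_1}S_{\lambda'_2}\cdots$. Let $\Delta_\lambda$ be the corresponding product of the leading principal minors of sizes $\lambda'_1,\lambda'_2,\dots$. It has weight $\lambda$ in both actions, it is killed by all $E_j$ and $E_j'$, and $\res\Delta_\lambda=x^\lambda$. We fix a highest weight vector $v^+_\lambda$ of $V_\lambda$ and normalize (Q4) so that $\Delta_\lambda=v^+_\lambda\boxtimes v^+_\lambda$.

\begin{proof}[Proof of Theorem~\ref{thm: spherical}(2)]
The products of minors of sizes $\lambda'_1,\lambda'_2,\dots$ span a submodule all of whose weights are at most $\lambda$. Therefore $S_{\lambda'}\in\bigoplus_{\mu\le\lambda}\cO_\mu$. Let $\phi_\lambda$ be its component in $\cO_\lambda$. The operators $B_j$ and $B_j'$ preserve each $\cO_\mu$, so $\phi_\lambda\in\cH$.

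The part of $S_{\lambda'}$ of weight $(\lambda,\lambda)$ is $\Delta_\lambda$, so $\phi_\lambda\neq0$. By Lemma~\ref{lem: mult one}, $V_\lambda$ has a unique invariant $v_\lambda$ with highest component $v^+_\lambda$, and
\[
\phi_\lambda=v_\lambda\boxtimes v_\lambda,\qquad \cH=\bigoplus_\lambda\K\,\phi_\lambda .
\]
The $S_{\lambda'}$ are unitriangular in the $\phi_\mu$, so they also form a basis of $\cH$. The homomorphism $\res$ sends this basis to the basis $\{e_{\lambda'}\}$ of the symmetric polynomials.
\end{proof}

Since $e_{\lambda'}$ equals $m_\lambda$ plus lower terms, the proof also shows that
\begin{equation}\label{eq: triangular}
f_\lambda:=\res\phi_\lambda\in m_\lambda+\sum_{\mu<\lambda}\K\,m_\mu .
\end{equation}

\subsection{The Cauchy identity}
For variables $x=(x_1,\dots,x_N)$ and a vector $g$ of weight $\mu$, we write $xg=x^\mu g$. Let $\epsilon$ be the specialization of $\res$ at $x_1=\dots=x_N=1$.

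\begin{lem}\label{lem: form}
The form $\langle f,g\rangle=\epsilon(f\boxtimes g)$ on $V_\lambda$ is contravariant and nonzero, and $f_\lambda(x)=\langle v_\lambda,xv_\lambda\rangle$.
\end{lem}

\begin{proof}
The homomorphism $\epsilon$ vanishes on a weight vector unless its row and column weights agree. In particular, $\epsilon K_j=\epsilon K_j'$. By \eqref{eq: Leibniz}, the functionals $\epsilon E_j$ and $\epsilon\tilde F'_j$ obey the same Leibniz rule. Both send $t_{kl}$ to $\delta_{kj}\delta_{l,j+1}$, so they are equal. Transposing gives $\epsilon E_j'=\epsilon\tilde F_j$. The form is nonzero because $\epsilon(\Delta_\lambda)=1$. Finally, $\res(f\boxtimes g)=\epsilon(f\boxtimes xg)$.
\end{proof}

We also need a form on all of $\cO$. Define
\[
(t^A,t^{A'})=\delta_{AA'}\prod_{i,j}(q^2;q^2)_{a_{ij}} .
\]

\begin{lem}\label{lem: Fock form}
The form $(\ ,\ )$ is contravariant for both actions.
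\end{lem}

\begin{proof}
The map $\iota$ is an isometry, so it suffices to treat the column action. Ordering $t^A$ by rows identifies $\cO$ with the tensor product of the $N$ row algebras, and $(\ ,\ )$ with the product form. By \eqref{eq: Leibniz}, each of $E_j$ and $\tilde F_j$ acts as a sum of terms $1\otimes\dots\otimes1\otimes Y\otimes K_j\otimes\dots\otimes K_j$. Since $K_j$ is self-adjoint, we are reduced to one row. By \eqref{eq: one row}, the claim there is
\[
[b]\,(q^2;q^2)_{a+1}(q^2;q^2)_{b-1}=q^{a-b+1}[a+1]\,(q^2;q^2)_{a}(q^2;q^2)_{b}.
\]
This follows from $1-q^{2s}=-q^s(q-q^{-1})[s]$.
\end{proof}

\begin{lem}\label{lem: Xi}
Every homogeneous component of the series $\Xi=\sum_A t^A/\prod_{i,j}(q;q)_{a_{ij}}$ lies in $\cH$.
\end{lem}

\begin{proof}
Let $r_i=t_{i1}+\dots+t_{iN}$. The $q$-multinomial theorem, applied in each row, gives
\[
\Xi=\prod_{i=1}^N\ \sum_{a\ge0}\frac{r_i^a}{(q;q)_a},
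\]
with the factors ordered by increasing $i$. Each $r_i$ is invariant under the column action by Lemma~\ref{lem: flat}, and hence so is $\Xi$. By (Q1) we have $\iota(\Xi)=\Xi$, which gives invariance under the row action.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: spherical}(3)]
Let $\Xi_{x,y}$ be obtained from $\Xi$ by the substitution $t_{ij}\mapsto x_iy_jt_{ij}$. We compute $(\Xi,\Xi_{x,y})$ in two ways. In the monomial basis, the $q$-binomial theorem gives
\[
(\Xi,\Xi_{x,y})=\prod_{i,j}\sum_{a\ge0}\frac{(q^2;q^2)_a}{(q;q)_a^2}(x_iy_j)^a=\prod_{i,j}\sum_{a\ge0}\frac{(-q;q)_a}{(q;q)_a}(x_iy_j)^a=\prod_{i,j}\frac{(-qx_iy_j;q)_\infty}{(x_iy_j;q)_\infty}.
\]

On the other hand, $\Xi$ is a linear combination of the $\phi_\lambda$ by Lemma~\ref{lem: Xi}. By Lemma~\ref{lem: Fock form}, the spaces $\cO_\lambda$ are mutually orthogonal, and on $\cO_\lambda$ the form is a multiple of $\langle\ ,\ \rangle\otimes\langle\ ,\ \rangle$. Lemma~\ref{lem: form} then shows that $(\Xi,\Xi_{x,y})=\sum_\lambda\beta_\lambda f_\lambda(x)f_\lambda(y)$ for some $\beta_\lambda\in\K$. Comparing with \eqref{eq: Cauchy}, we obtain
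\[
\sum_\lambda\beta_\lambda f_\lambda(x)f_\lambda(y)=\sum_\lambda b_\lambda(q,-q)P_\lambda(x;q,-q)P_\lambda(y;q,-q).
\]
Expand both sides in the basis $m_\mu(x)m_\nu(y)$ in a fixed degree. By \eqref{eq: triangular}, each side is a factorization $R^T\Lambda R$ of the same matrix, with $R$ unitriangular and $\Lambda$ diagonal. The matrix is invertible because $b_\lambda(q,-q)\ne0$, so this factorization is unique. Hence $f_\lambda=P_\lambda(x;q,-q)$.
\end{proof}

Pulling \eqref{eq: dual Cauchy} back through the isomorphism $\res$ gives the following expansion.

\begin{corollary}\label{cor: expansion}
We have $S(z_1)\cdots S(z_m)=\sum_\lambda P_{\lambda'}(z;-q,q)\,\phi_\lambda$, summed over partitions with at most $N$ rows and at most $m$ columns.
\end{corollary}

\subsection{Proof of Theorem~\ref{thm: vacuum}}
Put $\omega(f)=\langle\Omega|\pi_{\bu}(f)|\Omega\rangle$ and $y_j=(-q)^{j-1}u_j$. Let $\omega_1$ be the functional with $\omega_1(t^A)=1$ if $A$ is supported on the antidiagonal $i+j=N+1$, and $\omega_1(t^A)=0$ otherwise.

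\begin{lem}\label{lem: vacuum}
We have
\[
\langle\Omega|\pi_{\bu}(t_{ij})=0\ \ (i+j\le N),\qquad
\pi_{\bu}(t_{ij})|\Omega\rangle=\begin{cases}y_j|\Omega\rangle& (i+j=N+1),\\ 0&(i+j>N+1).\end{cases}
\]
Consequently, $\omega(f\boxtimes g)=\omega_1(f\boxtimes yg)$ on each $\cO_\lambda$.
\end{lem}

\begin{proof}
The operator $\pi_{\bu}(t_{ij})$ is a sum over single paths from row $i$ to column $j$. A path with a factor $\ap$ kills $\langle\Omega|$. A path without one follows row $i$ all the way to its corner, so $j\geq N+1-i$.

A path with a factor $\am$ kills $|\Omega\rangle$. A path without one goes east and then north, so $j\le N+1-i$. If equality holds, the path turns at the corner and acts on $|\Omega\rangle$ by $(-q)^{j-1}u_j$.

For the last claim, order the factors of $t^A$ by increasing $i+j$, as (Q1) allows.
\end{proof}

\begin{lem}\label{lem: omega one}
For $1\le j<N$, we have
\[
\omega_1E'_{N-j}=\omega_1E_j,\qquad \omega_1F'_{N-j}=\omega_1F_j,\qquad \omega_1K'_{N-j}=\omega_1K_j^{-1}.
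\]
\end{lem}

\begin{proof}
By (Q3) and \eqref{eq: one row}, $\omega_1(E_jt^A)$ vanishes unless $A$ is an antidiagonal matrix plus a single unit in position $(N+1-j,\,j+1)$. In that case it equals $1$, because the later rows have no entries in columns $j$ and $j+1$. Transposing this position gives the position for $E_{N-j}$. Since $\omega_1\iota=\omega_1$, the first identity follows.

The second is proved in the same way, with the position $(N-j,\,j)$ and the earlier rows. The third holds because the row weight of an antidiagonal matrix is the reverse of its column weight.
\end{proof}

\begin{proposition}\label{prop: vacuum of phi}
We have
\[
\omega(\phi_\lambda)=\sum_{\mu\in\N^N}\frac{\tau_\lambda}{\tau_\mu}\,\bu^\mu\,[x^\mu]P_\lambda(x;q,-q).
\]
\end{proposition}

\begin{proof}
The row and column actions commute. Hence Lemma~\ref{lem: omega one} gives $\omega_1B'_{N-j}=\omega_1B_j^\dagger$, where
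\[
B_j^\dagger=E_j-q^{-2}K_j^{-1}F_j+\frac{K_j^{-1}-1}{1-q}.
\]
So the functional $g\mapsto\omega_1(v_\lambda\boxtimes g)$ vanishes on the image of every $B_j^\dagger$.

Let $\Gamma$ act on vectors of weight $\mu$ by $q^{-n'(\mu)}$. Then $\Gamma E_j\Gamma^{-1}=q^{-1}E_jK_j^{-1}$ and $\Gamma F_j\Gamma^{-1}=\tilde F_j$. Using $K_j^{-1}F_jK_j=q^2F_j$, we find
\[
\Gamma(-B_j^\dagger K_j)\Gamma^{-1}=\Gamma\Big(F_j-E_jK_j+\frac{K_j-1}{1-q}\Big)\Gamma^{-1}=\tilde F_j-q^{-1}E_j+\frac{K_j-1}{1-q}.
\]
The right-hand side is the adjoint of $B_j$ with respect to $\langle\ ,\ \rangle$. Therefore $g\mapsto\omega_1(v_\lambda\boxtimes\Gamma^{-1}g)$ is the pairing with an invariant vector. By Lemma~\ref{lem: mult one}, this vector is $\gamma v_\lambda$ for some $\gamma\in\K$. Lemmas~\ref{lem: form} and~\ref{lem: vacuum} and Theorem~\ref{thm: spherical}(3) now give
\[
\omega(\phi_\lambda)=\gamma\,\langle v_\lambda,\Gamma yv_\lambda\rangle=\gamma\sum_\mu\tau_\mu^{-1}\,\bu^\mu\,[x^\mu]P_\lambda(x;q,-q).
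\]

It remains to show that the coefficient of $\bu^\lambda$ is $1$. It comes from the part of $\phi_\lambda$ whose column weight is $\lambda$ and whose row weight is the reverse of $\lambda$. The spaces $\cO_\mu$ with $\mu<\lambda$ do not contain these weights, so this is also the corresponding part of $S_{\lambda'}$. That part is the product of the minors $[N-k+1,\dots,N\,|\,1,\dots,k]$ for $k=\lambda'_1,\lambda'_2,\dots$.

Apply such a minor to $|\Omega\rangle$, reading each of its terms from the right. By Lemma~\ref{lem: vacuum}, only the antidiagonal term survives, and it acts by
\[
(-q)^{-\binom k2}y_1\cdots y_k=u_1\cdots u_k .
\]
The product of the minors thus acts by $\bu^\lambda$, and $\gamma=\tau_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: vacuum}]
Apply $\omega$ to Corollary~\ref{cor: expansion} and take the coefficient of $\bu^\mu$. By Theorem~\ref{thm: spherical}(1) and Proposition~\ref{prop: vacuum of phi}, the left-hand side of \eqref{eq: vacuum} equals
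\[
\sum_\lambda\frac{\tau_\lambda}{\tau_\mu}\,\big([x^\mu]P_\lambda(x;q,-q)\big)\,P_{\lambda'}(z;-q,q).
\]
By \eqref{eq: dual Cauchy}, the same sum without the factors $\tau_\lambda/\tau_\mu$ is $e_{\mu_1}(z)\cdots e_{\mu_N}(z)$. This proves \eqref{eq: vacuum}.

If $\mu$ is a partition, only $\lambda\ge\mu$ occur. For $\lambda>\mu$ we have $n'(\lambda)>n'(\mu)$ and $n(\lambda)<n(\mu)$, so $\tau_\lambda/\tau_\mu$ vanishes at $q=0$. The remaining term is $s_{\mu'}(z)$.
\end{proof}

\begin{example}
Take $N=m=2$ and $\mu=(1,1)$. By Example~\ref{ex: N=2}, the left-hand side of \eqref{eq: vacuum} is
\[
z_1^2+z_2^2+(1-2q-q^2)z_1z_2 .
\]
At the parameters $(-q,q)$, we have
\[
P_{(2)}=m_{(2)}+\frac{(1-q)^2}{1+q^2}\,m_{(1,1)},\qquad e_1^2=P_{(2)}+\frac{(1+q)^2}{1+q^2}\,P_{(1,1)} .
\]
The operator $\tau_\mu^{-1}\mathsf N$ fixes $P_{(2)}$ and multiplies $P_{(1,1)}$ by $-q^2$. The two sides agree because
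\[
(1-q)^2-q^2(1+q)^2=(1+q^2)(1-2q-q^2).
\]
\end{example}

\subsection{Further study}
Theorem~\ref{thm: vacuum} evaluates a sum over boundary conditions, not its individual terms. We leave two problems open.
\begin{enumerate}
\item Evaluate a single expectation value $\langle\Omega|X_{j_1}^{(N)}(z_1)\cdots X_{j_m}^{(N)}(z_m)|\Omega\rangle$ at generic $q$. Nonsymmetric Macdonald polynomials at $t=-q$ are natural candidates for expressing the answer.
\item Determine the joint spectrum of the commuting operators $\pi_{\bu}(S_1),\dots,\pi_{\bu}(S_N)$ for real $q$ with $0<q<1$.
\end{enumerate}

\begin{thebibliography}{BGHT99}

\bibitem[BS06]{BS06}
V.~V. Bazhanov and S.~M. Sergeev, \emph{Zamolodchikov's tetrahedron equation and hidden structure of quantum groups}, J. Phys. A \textbf{39} (2006), 3295--3310.

\bibitem[BGHT99]{BGHT99}
F.~Bergeron, A.~M. Garsia, M.~Haiman, and G.~Tesler, \emph{Identities and positivity conjectures for some remarkable operators in the theory of symmetric functions}, Methods Appl. Anal. \textbf{6} (1999), 363--420.

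\bibitem[DK17]{DK17}
V.~I. Danilov and A.~V. Karzanov, \emph{On universal quadratic identities for minors of quantum matrices}, J. Algebra \textbf{488} (2017), 145--200.

\bibitem[DL03]{DL03}
M.~Domokos and T.~H. Lenagan, \emph{Conjugation coinvariants of quantum matrices}, Bull. London Math. Soc. \textbf{35} (2003), 503--512.

\bibitem[FK01]{FK01}
M.~Fulmek and M.~Kleber, \emph{Bijective proofs for Schur function identities which imply Dodgson's condensation formula and Pl\"ucker relations}, Electron. J. Combin. \textbf{8} (2001), R16.

\bibitem[GK13]{GK13}
A.~B. Goncharov and R.~Kenyon, \emph{Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013), 747--813.

\bibitem[IKTY25]{IKTY25}
R.~Inoue, A.~Kuniba, Y.~Terashima, and J.~Yagi, \emph{Quantized six-vertex model on a torus}, arXiv:2505.08924.

\bibitem[IMO26]{IMO26}
S.~Iwao, K.~Motegi, and R.~Ohkawa, \emph{Tetrahedral $L$-operators, tensor Schur polynomials and $q$-deformed loop elementary symmetric functions}, arXiv:2604.22141.

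\bibitem[KMO16]{KMO16}
A.~Kuniba, S.~Maruyama, and M.~Okado, \emph{Multispecies TASEP and the tetrahedron equation}, J. Phys. A \textbf{49} (2016), 114001; arXiv:1509.09018.

\bibitem[Let04]{Let04}
G.~Letzter, \emph{Quantum zonal spherical functions and Macdonald polynomials}, Adv. Math. \textbf{189} (2004), 88--147.

\bibitem[Mac95]{Mac95}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Nou96]{Nou96}
M.~Noumi, \emph{Macdonald's symmetric polynomials as zonal spherical functions on some quantum homogeneous spaces}, Adv. Math. \textbf{123} (1996), 16--77.

\bibitem[NYM93]{NYM93}
M.~Noumi, H.~Yamada, and K.~Mimachi, \emph{Finite-dimensional representations of the quantum group $GL_q(n;\mathbb C)$ and the zonal spherical functions on $U_q(n-1)\backslash U_q(n)$}, Japan. J. Math. \textbf{19} (1993), 31--80.

\bibitem[PW91]{PW91}
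B.~Parshall and J.~Wang, \emph{Quantum linear groups}, Mem. Amer. Math. Soc. \textbf{89} (1991), no.~439.

\bibitem[RS05]{RS05}
B.~Rhoades and M.~Skandera, \emph{Temperley--Lieb immanants}, Ann. Comb. \textbf{9} (2005), 451--494.

\bibitem[Soi91]{Soi91}
Ya.~S. Soibelman, \emph{The algebra of functions on a compact quantum group, and its representations}, Leningrad Math. J. \textbf{2} (1991), 161--178.

\bibitem[Zha03]{Zha03}
R.~B. Zhang, \emph{Howe duality and the quantum general linear group}, Proc. Amer. Math. Soc. \textbf{131} (2003), 2681--2692.

\end{thebibliography}

\end{document}
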